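\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{HAW}{Higher Alexander-Whitney Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notn}[thm]{Conventions}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}[1]{\mathscr{#1}}
\newcommand{\Om}{\Omega}
\newcommand{\Q}{\op Q}
\newcommand{\Qb}{\overline{\op Q}}
\newcommand{\AQ}{\op A_{\op Q}}
\newcommand{\FQ}{\op F_{\op Q}}
\newcommand{\OQ}{\Omega_{\op Q}}
\newcommand{\ol}{\overline}
\newcommand{\Db}{\overline\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CoHom}{\operatorname{CoHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
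\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ass}{\mathrm{Ass}}

\begin{document}

\title[Higher Alexander-Whitney co-rings]{Higher Alexander-Whitney co-rings and Hopf structures on the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Q$ be a unitary Hopf operad over a commutative ring. The chain algebras whose bar construction is a $\Q$-algebra in coalgebras are the algebras over an operad $\AQ$, and dually for the cobar construction. We construct an $\AQ$-co-ring that governs the structure-preserving maps between such (co)bar constructions, and prove that it resolves $\AQ$. When $\Q$ is initial, this is the Alexander-Whitney co-ring of Hess, Parent and Scott.

If $\Q$ is the chain operad of a simplicial operad $O$, we show that $\AQ$ is quasi-isomorphic to the chains on the derived tensor product $E_1\otimes O$. It follows that the $B_\infty$ operad is an $E_2$-operad over the integers. We also determine exactly when the cobar construction computes the left adjoint of the enhanced bar construction. In particular, for every $n$, the bar construction is an equivalence of homotopy theories between $E_{n+1}$-algebras and strict conilpotent $E_n$-Hopf algebras.
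\end{abstract}

\maketitle

\section{Introduction}

The bar construction turns a coherent family of higher homotopies into one strict map. This is the principle behind the categories $\cat{DASH}$ and $\cat{DCSH}$ of Gugenheim and Munkholm \cite{GM}, whose morphisms are, respectively, coalgebra maps $BA\to BA'$ and algebra maps $\Om C\to\Om C'$. Hess, Parent and Scott \cite{HPS} showed that a single bimodule over the associative operad $\op A$ accounts for both. According to the first two parts of their Alexander-Whitney Theorem, there is an $\op A$-co-ring $\op F$ whose Kleisli categories are $\cat{DASH}$ and $\cat{DCSH}$ and whose counit $\op F\to\op A$ is a quasi-isomorphism. They obtain $\op F$ from a diffracting functor $\Phi$, and the description of morphisms from Bar and Cobar Duality Theorems for $\Phi$.

The bar and cobar constructions met in topology usually carry more structure, namely a compatible action of a Hopf operad $\Q$. For the associative operad, this leads to the Alexander-Whitney coalgebras of \cite[\S7.1]{HPS} and to the $B_\infty$-algebras of Baues \cite{Baues} and Getzler and Jones \cite{GJ}. In \cite[\S7]{HPS}, compatibility with $\Q$ is expressed as a condition on maps out of diffracted $\op A$-bimodules. In this article we build $\Q$ into the operad and the co-ring, and we determine the homotopy type of the result.

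Here is a more precise summary. A Hopf operad $\Q$ over a commutative ring $R$ is \emph{unitary} if $\Q(0)=R$. A \emph{$\Q$-Hopf algebra} is a $\Q$-algebra in counital chain coalgebras. There is an operad $\AQ$ whose algebras are the associative chain algebras $A$ together with a $\Q$-Hopf structure on the coalgebra $BA$. Allowing $A$ to be an $A_\infty$-algebra gives an operad $\AQ^\infty$. Thus $B_\infty=\op A^\infty_{\Ass}$, where $\Ass$ is the unitary associative operad. Let $\cat{DASH}_\Q$ be the category of $\AQ$-algebras and of $\Q$-Hopf maps $BA\to BA'$, and define $\cat{DCSH}_\Q$ dually (Definition \ref{def:dash}).

We show that the functor $B$ from $\AQ$-algebras to conilpotent $\Q$-Hopf algebras has a left adjoint $\OQ$. It comes with a natural map of algebras $\Om H\to\OQ H$. We write $\Q(s\op J)$ for the free $\Q$-algebra on one primitive generator of level $1$ and degree $1$.

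\begin{HAW}
Let $\Q$ be any unitary Hopf operad over any commutative ring $R$. The bimodule $\FQ=\OQ B\AQ$ is a counital $\AQ$-co-ring, and the following statements hold.
\begin{enumerate}
\item $\cat{DASH}_\Q\cong(\AQ,\FQ)\text{-}\cat{Alg}$ and $\cat{DCSH}_\Q\cong(\AQ,\FQ)\text{-}\cat{Coalg}$.
\medskip
\item The counit $\FQ\to\AQ$ is a chain homotopy equivalence in each level. So are the natural maps $\Om\Q(s\op J)\to\AQ$ and $\AQ^\infty\to\AQ$.
\medskip
\item Let $\Q=C_*O$, where $O$ is any simplicial operad with $O(0)=*$. Then $\AQ$ is quasi-isomorphic, as an operad, to the part of $C_*(E_1\otimes O)$ in positive levels, where $\otimes$ is the tensor product of $\infty$-operads. If $O$ is an $E_n$-operad, $0\leq n\leq\infty$, then $\AQ$ is an $E_{n+1}$-operad.
\medskip
\item For $\Q=C_*O$, the map $\Om H\to\OQ H$ is a quasi-isomorphism for every conilpotent $\Q$-Hopf algebra $H$ if and only if, for all $r$, the isotropy groups of $\Sigma_r$ acting on $O(r)$ have orders invertible in $R$. In that case $\OQ$ and $B$ are inverse equivalences of homotopy theories.
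\end{enumerate}
\end{HAW}

In (4), the weak equivalences are the quasi-isomorphisms of $\AQ$-algebras and the maps $f$ of $\Q$-Hopf algebras such that $\Om f$ is a quasi-isomorphism. No finiteness, flatness, connectivity or cofibrancy is required of $H$.

For the initial unitary Hopf operad, which is the case $n=0$, we have $\AQ=\op A$ and $\FQ=\op F$, and we recover the two statements of \cite{HPS} quoted above. Their duality theorems extend as well (Theorem \ref{thm:duality}). Hess and Scott \cite{HS} generalized $\op F$ in another direction, replacing $\op A$ by other operads and $B$ by the corresponding operadic bar construction, regarded as a coalgebra. We do not claim that $\FQ$ is free as a bimodule, and we do not pursue the acyclic models theorems of \cite{HPS,HS}.

The case $n=1$ already settles an open question. Batanin and Shoikhet \cite[\S3]{BS} record that the homology of $B_\infty$ is unknown, although its quotient, the brace operad, is known to be an $E_2$-operad.

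\begin{cor}\label{cor:binf}
Over any commutative ring, $B_\infty$ is an $E_2$-operad. Its homology is the Gerstenhaber operad, and its projection onto the brace operad is a quasi-isomorphism. Likewise, simply connected counital Alexander-Whitney coalgebras are precisely the simply connected coalgebras over an $E_2$-operad, namely $\op A_{\Ass}$.
\end{cor}

For larger $n$, Fresse \cite{Fnote,Fhopf} constructed $E_n$-Hopf structures on the bar constructions of certain $E_{n+1}$-algebras $A$. He conjectured that $\Om BA$ recovers $A$ as an $E_{n+1}$-algebra; see the introduction of \cite{Young}. Young \cite{Young} proved this for brace algebras, by showing that $\Om$ is equivalent to the left adjoint of $B$. Parts (3) and (4) give such an equivalence for all $n$, and Corollary \ref{cor:fresse} applies it to Fresse's structures. The conjecture as originally worded refers to unpublished operations on $\Om H$, which we do not compare with those of $\OQ H$.

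A homotopy coherent relation between $E_{n+1}$-algebras and $E_n$-structures on bar constructions is provided by additivity \cite[Theorem 5.1.2.2]{HA}. Related results in characteristic zero are due to Ginot and Yalin \cite{GY} and Safronov \cite{Saf}. The point here is that imposing the Hopf relations strictly, on the classical bar construction, gives the same homotopy type, even when $\Q$ is not cofibrant.

Our method starts from an idea of Loday and Ronco \cite{LR}: a cofree Hopf algebra should be studied together with its concatenation product. G\'alvez-Carrillo, Ronco and Tonks \cite{GRT} extended their structure theorem to differential $B_\infty$-algebras. We observe that concatenation and its boundary generate an operad $\op D$ that is contractible above level $1$, and that $B\OQ H$ is obtained from $H$ by adjoining $\op D$ freely. This yields (1), (2) and (4). For (3), we apply $\OQ$ to the chains on a multilinear nerve and obtain a quasi-torsor in the sense of Campos and Willwacher \cite{CW}.

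\begin{notn}
Chain complexes are unbounded complexes of $R$-modules, and $s$ denotes suspension. Signs given by the Koszul rule are usually omitted. We index symmetric sequences by finite sets or by their cardinalities, called \emph{levels}, and put $\underline r=\{1,\dots,r\}$. As in \cite{HPS}, $\otimes$, $\odot$ and $\circ$ are the level, graded and composition products. The units of the last two are $\op U$ and $\op J$, copies of $R$ in levels $0$ and $1$. A \emph{levelwise equivalence} is a morphism that is a chain homotopy equivalence of $R$-modules in each level.

For an operad $\op P$, we write $\ol{\op P}$ for its part in positive levels. We take $\op A(0)=0$, so associative algebras are nonunital. The coproduct with $r$ outputs is $\Delta^{[r]}$, with $\Delta^{[1]}$ the identity, and similarly for products.

The functor $C_*$ is that of normalized chains, with the Alexander-Whitney diagonal. The shuffle map is associative, commutative and a map of coalgebras \cite[\S17]{EM}, so $C_*$ takes simplicial operads to Hopf operads. A simplicial operad $O$ is \emph{unitary} if $O(0)=*$. It is an \emph{$E_n$-operad} if weak equivalences of unitary operads join it to the singular complex of the little $n$-cubes. A chain operad is an $E_n$-operad if quasi-isomorphisms of operads join it to $C_*\ol O$ for such an $O$.
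\end{notn}

\tableofcontents

\section{Hopf structures on bar constructions}\label{sec:hopf}

In this section we fix the categories in which we work and define $\AQ$.

\subsection{Algebras in right modules}

Let $\op S$ be an operad with $\op S(0)=0$. Right $\op S$-modules form a symmetric monoidal dg category under $\odot$, and an algebra in it over an operad $\op R$ is an $(\op R,\op S)$-bimodule. We use two standard facts \cite{Fbook}. First, $\op S^{\odot n}$ represents evaluation in level $n$. Second, for any $(\op S,\op S')$-bimodule $\op Z$, the functor $-\circ_{\op S}\op Z$ is a symmetric monoidal dg functor that preserves colimits.

Unless we say otherwise, (co)algebras may live in any such category of right modules. This includes symmetric sequences, for $\op S=\op J$, and chain complexes, which we place in level $0$.

Let $\op Z$ be an $(\op R,\op S)$-bimodule. A \emph{$\op Z$-governed morphism} from an $\op S$-algebra $A'$ to an $\op R$-algebra $A$ is a map of $\op R$-algebras $\op Z\circ_{\op S}A'\to A$. For chain complexes $C$ and $C'$, put $\CoHom_{C,C'}(k)=\Hom(C,C'^{\otimes k})$. A $\op Z$-governed morphism from an $\op R$-coalgebra $C$ to an $\op S$-coalgebra $C'$ is a map of bimodules $\op Z\to\CoHom_{C,C'}$. These definitions make sense for unitary operads too.

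A \emph{counital $\op R$-co-ring} is a counital comonoid $\op Z$ in $\op R$-bimodules, for the product $\circ_{\op R}$. Its coproduct and counit provide composites and identities of $\op Z$-governed morphisms. The resulting categories are $(\op R,\op Z)\text{-}\cat{Alg}$ and $(\op R,\op Z)\text{-}\cat{Coalg}$.

The next lemma is used repeatedly. It applies to complexes of modules over a ring and to right modules over an operad, all maps being linear.

\begin{lem}\label{lem:contr}
A dg module $X$ is contractible in either of the following cases.
\begin{enumerate}
\item There is a map $h$ of degree $1$ such that $dh+hd-1$ is locally nilpotent.
\item As a graded module, $X=\bigoplus_{j\geq0}X_j$, and $d=d_0+d'$, where $d_0$ preserves $j$, $d'$ lowers $j$, and each $(X_j,d_0)$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the chain map $\phi=dh+hd$ is invertible, and $h\phi^{-1}$ is a contraction. In (2), the sum of the given contractions satisfies (1).
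\end{proof}

A coaugmented coalgebra $H=\op U\oplus\ol H$, with reduced coproduct $\Db$, is \emph{conilpotent} if each element of $\ol H$ is killed by some $\Db^{[r]}$. This is automatic if $\ol H(0)=0$. We use the adjoint functors
\[
\Om H=\bigoplus_{\ell\geq1}(s^{-1}\ol H)^{\odot\ell},\qquad BA=\bigoplus_{\ell\geq0}(sA)^{\odot\ell},
\]
with their usual differentials, and call $\ell$ the \emph{length}.

\begin{lem}\label{lem:classical}
\begin{enumerate}
\item For any $A_\infty$-algebra $A$, the inclusion $A\to\Om BA$ is a levelwise equivalence. If $A$ is associative, so is the counit $\Om BA\to A$.
\item If a map of coaugmented coalgebras $f:H\to H'$ is a levelwise equivalence and $\ol H(0)=\ol{H'}(0)=0$, then $\Om f$ is a levelwise equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Grade $\Om BA/A$ by the number $j\geq2$ of letters from $A$. The products of $A$ lower $j$. For the rest of the differential, the $j$th summand is a shift of $(sA)^{\odot j}$ tensored with one contractible two-term complex for each gap between letters. Lemma \ref{lem:contr}(2) proves the first assertion, and the counit is a retraction of the inclusion. For (2), apply the same lemma to the cone of $\Om f$ in level $k$, with $j=k-\ell$.
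\end{proof}

\subsection{The operad $\AQ$}

Let $\Q$ be a unitary Hopf operad, that is, an operad in counital coassociative chain coalgebras with $\Q(0)=R$. Inserting the generator of $\Q(0)$ into all inputs is a coalgebra map $\Q(m)\to R$, hence equals the counit $\ve$. Algebras $\ol Y$ over $\Qb$ correspond to augmented $\Q$-algebras $Y=\op U\oplus\ol Y$, and the diagonal of $\Q$ makes the latter a monoidal category under $\odot$. A $\Q$-Hopf algebra is a counital comonoid in this category. Its unit $1$ is a coaugmentation.

By a $\Q$-Hopf structure on $BA$ we mean one with the usual differential and coproduct, and with the empty word as unit. The action $\Q(m)\otimes(BA)^{\odot m}\to BA$ is a coalgebra map, so it is determined by its \emph{components}
\[
q_{\vec n}:(sA)^{\odot n_1}\odot\dots\odot(sA)^{\odot n_m}\longrightarrow sA,\qquad q\in\Q(m),\quad 0\neq\vec n\in\mathbf N^m.
\]
Conversely, any family of components, linear in $q$, extends to a map of graded coalgebras. The action must be a chain map, and must be equivariant, unital and associative. Each condition holds if it holds after projection to $sA$, where it becomes a family of finite multilinear identities among the $q_{\vec n}$, their boundaries and the product of $A$.

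\begin{defn}
The dg operad $\AQ$ is generated by $\op A$ and by operations $q_{\vec n}$ of level $n=\sum n_i$ and degree $|q|+n-1$, together with their boundaries, subject to these identities. The operad $\AQ^\infty$ is defined in the same way, with Stasheff's operad $\op A_\infty$ in place of $\op A$.
\end{defn}

Thus an $\AQ$-algebra is an associative algebra with a $\Q$-Hopf structure on its bar construction. Fresse \cite{Fhopf} studied the converse universal problem, in which the operad acting on $A$ is given and $\Q$ is sought.

Reversing all arrows in the identities describes $\AQ$-coalgebras in chain complexes. For a noncounital chain coalgebra $C$, let $\widehat\Om C=\prod_{\ell\geq0}(s^{-1}C)^{\otimes\ell}$ be the completed unital cobar construction. We complete its tensor powers with respect to length and consider only continuous maps. An $\AQ$-coalgebra structure on $C$ is then a $\Q$-coalgebra structure on $\widehat\Om C$ in which $\Q(0)$ acts by the augmentation, and which is \emph{multiplicative}:
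\[
q(xy)=\sum q'(x)q''(y),\qquad q(1)=\ve(q)1,\qquad\text{where }\Delta q=\sum q'\otimes q''.
\]
If $C$ is \emph{simply connected}, that is, concentrated in degrees $\geq2$, completion changes nothing. We then obtain the counital form of the structures in \cite[\S7.1]{HPS}.

\begin{defn}\label{def:dash}
The category $\cat{DASH}_\Q$ consists of the $\AQ$-algebras in chain complexes and the $\Q$-Hopf maps $BA\to BA'$. The category $\cat{DCSH}_\Q$ consists of the $\AQ$-coalgebras in chain complexes and the maps $\widehat\Om C\to\widehat\Om C'$ of unital algebras and of $\Q$-coalgebras.
\end{defn}

\section{The cobar construction over a Hopf operad}\label{sec:adjoint}

In this section we construct $\OQ$, by giving a formula for $B\OQ$.

\subsection{Concatenation and its boundary}

Let $D$ be the contractible complex with basis $\mu$ in degree $0$ and $\beta=d\mu$ in degree $-1$. Let $\ve:D\to R$ be the chain map with $\ve(\mu)=1$.

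\begin{defn}
The operad $\op D$ is generated by the complex $D$ of binary operations, subject to the relations
\[
\nu'\circ_1\nu=(-1)^{|\nu||\nu'|}\,\nu\circ_2\nu'\qquad(\nu,\nu'\in D).
\]
We let $\op G=\Qb\vee\op D$ be the coproduct of operads.
\end{defn}

The relations say that a word $x_1\nu_1x_2\nu_2\cdots x_k$ needs no brackets. Hence
\begin{equation}\label{eq:D}
\op D(k)=D^{\otimes(k-1)}\otimes R[\Sigma_k],
\end{equation}
which is equivariantly contractible for $k\geq2$. If $A$ is an associative algebra, then $\ol{BA}$ is a $\op D$-algebra. Here $\mu$ concatenates two words, and its boundary $\beta$ multiplies the last letter of the first word with the first letter of the second. If $A$ is an $\AQ$-algebra, $\ol{BA}$ is therefore a $\op G$-algebra.

Given $\op G$-algebras $\ol Y_1,\dots,\ol Y_m$, we make the augmentation ideal of $Y_1\odot\dots\odot Y_m$ into a $\op G$-algebra. The operad $\Qb$ acts diagonally. The ideal is spanned by \emph{monomials} $y_{i_1}\otimes\dots\otimes y_{i_p}$, with \emph{letters} $y_i\in\ol Y_i$ and $i_1<\dots<i_p$. Suppose that the monomial $x$ ends with index $i$ and that $x'$ begins with index $i'$. For $\nu\in D$, set
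\[
\nu(x,x')=\begin{cases}
\ve(\nu)\,x\otimes x'&\text{if }i<i',\\
x\otimes x'\text{ with $\nu$ applied to the two adjacent letters}&\text{if }i=i',\\
0&\text{if }i>i'.
\end{cases}
\]
In a triple product the two junctions are treated independently, unless the middle monomial is one letter that is multiplied on both sides. In that case the required relation is the one in $\ol Y_i$. So the relations of $\op D$ hold.

We denote the result by $Y_1\boxtimes\dots\boxtimes Y_m$. The formula shows that $\boxtimes$ is associative, with unit $\op U$. A \emph{$\boxtimes$-comonoid} means a counital comonoid for this product. In particular it is a $\Q$-Hopf algebra. Writing $xy=\mu(x,y)$ and $\Db x=\sum x'\otimes x''$, compatibility of $\Delta$ with $\mu$ reads
\begin{equation}\label{eq:inf}
\Db(xy)=x\otimes y+\sum xy'\otimes y''+\sum x'\otimes x''y.
\end{equation}
Compatibility with $\beta$ follows by taking boundaries.

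The next proposition is a form of the rigidity theorem of \cite{LR}; see also \cite{GRT}. We give the argument, as we need it over a ring and in right modules.

\begin{prop}\label{prop:rigid}
The functor $B$ is an equivalence from $\AQ$-algebras to conilpotent $\boxtimes$-comonoids.
\end{prop}

\begin{proof}
Deconcatenation satisfies \eqref{eq:inf}, so $BA$ is a $\boxtimes$-comonoid. A map of $\boxtimes$-comonoids $BA\to BA'$ preserves primitives and concatenation. It is therefore $Bf$ for a unique map $f$ of $\AQ$-algebras.

Let $Y$ be a conilpotent $\boxtimes$-comonoid, and let $W=\ker\Db$. The maps $u_r=\mu^{[r]}\Db^{[r]}$ are the convolution powers of the identity of $\ol Y$. By \eqref{eq:inf},
\[
\Db u_r=t_r+t_{r+1},\qquad\text{where}\quad t_r=\sum_{\substack{i+j=r\\ i,j\geq1}}(\mu^{[i]}\odot\mu^{[j]})\Db^{[r]}.
\]
Hence the locally finite sum $e=\sum_{r\geq1}(-1)^{r-1}u_r$ takes values in $W$.

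Let $\theta:\bigoplus_{r\geq1}W^{\odot r}\to\ol Y$ be multiplication, and let $\theta'=\sum_re^{\odot r}\Db^{[r]}$. Both are maps of graded coalgebras, the first by \eqref{eq:inf}. The composite $\theta\theta'$ is the sum of the positive convolution powers of $e$. It is the identity, because $t/(1+t)$ and $t/(1-t)$ are inverse power series. For $w_i\in W$,
\[
e(w_1\cdots w_k)=\sum_{r}(-1)^{r-1}\binom{k-1}{r-1}w_1\cdots w_k,
\]
which is $w_1$ for $k=1$ and zero for $k\geq2$. So $\theta'\theta$ has the same projection to $W$ as the identity, and is the identity.

Finally, $W$ is closed under $\beta$, since $\Delta$ commutes with $\beta$ and $\ve(\beta)=0$. The relations of $\op D$ show that $\beta$ makes $A=s^{-1}W$ an associative algebra, and that
\[
d(w_1\cdots w_k)=\sum_i\pm w_1\cdots dw_i\cdots w_k+\sum_i\pm w_1\cdots\beta(w_i,w_{i+1})\cdots w_k.
\]
Thus $Y\cong BA$, and the action of $\Q$ on $Y$ makes $A$ an $\AQ$-algebra.
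\end{proof}

\subsection{The left adjoint}

\begin{thm}\label{thm:adjoint}
The functor $B$ from $\AQ$-algebras to conilpotent $\Q$-Hopf algebras has a left adjoint $\OQ$. There is a natural isomorphism
\[
\ol{B\OQ H}\cong\op G\circ_{\Qb}\ol H,
\]
under which the unit is induced by $\Qb\to\op G$. The adjunction commutes with forgetting right module structures and with the functors $-\circ_{\op S}\op Z$.
\end{thm}

\begin{proof}
Let $\ol Y=\op G\circ_{\Qb}\ol H$, the free $\op G$-algebra on the $\Qb$-algebra $\ol H$. The coproduct of $H$ extends uniquely to a map $\Delta:Y\to Y\boxtimes Y$ that respects the action of $\op G$. By uniqueness, $\Delta$ is coassociative and counital.

For $y\in\ol Y$, we have $\Db^{[w+1]}y=0$ if and only if, for all $m$, the element $\Delta^{[m]}y$ of $Y^{\boxtimes m}$ is a sum of monomials with at most $w$ letters. The operations of $\op D$ on $Y^{\boxtimes m}$ do not increase the total number of letters. Neither do those of $\Qb$, because $q(1,\dots,1)=\ve(q)1$. Since $\ol H$ generates $\ol Y$, it follows that $Y$ is conilpotent.

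By Proposition \ref{prop:rigid}, $Y=B\OQ H$ for an $\AQ$-algebra $\OQ H$. A $\Q$-Hopf map $H\to BA$ extends uniquely to a map $Y\to BA$ respecting $\op G$. The extension commutes with $\Delta$, again by uniqueness. The same proposition now gives the adjunction. The functors in the last assertion are symmetric monoidal and preserve colimits, so they commute with $B$ and with the construction of $Y$.
\end{proof}

The unit $H\to B\OQ H$ is adjoint to a map of associative algebras
\[
c_H:\Om H\longrightarrow\OQ H.
\]
Hopf maps $\Q(s\op J)\to BA$ in symmetric sequences correspond to cycles of degree $0$ in $A(1)$. Hence $\OQ\Q(s\op J)$ is the free $\AQ$-algebra on $\op J$, and we obtain
\begin{equation}\label{eq:free}
\OQ\Q(s\op J)=\AQ,\qquad \ol{B\AQ}\cong(\Qb\vee\op D)\circ s\op J.
\end{equation}

\section{Duality theorems}\label{sec:duality}

We now define diffraction over Hopf operads and prove part (1) of the main theorem.

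Let $\Q$ and $\Q'$ be unitary Hopf operads. A \emph{Hopf bimodule} is a $(\Q,\Q')$-bimodule $\op M$ in counital chain coalgebras with $\op M(0)=R$. If $H$ is a $\Q'$-Hopf algebra, then $\op M\circ_{\Q'}H$ is a colimit of coalgebras and a $\Q$-Hopf algebra. If $H$ is conilpotent, so is $\op M\circ_{\Q'}H$. Indeed, $x(1,\dots,1)=\ve(x)1$ for $x\in\op M$, so the count of letters in the proof of Theorem \ref{thm:adjoint} applies.

\begin{defn}
The \emph{diffraction} of $\op M$ is the $(\AQ,\op A_{\Q'})$-bimodule
\[
\Phi(\op M)=\OQ\big(\op M\circ_{\Q'}B\op A_{\Q'}\big),
\]
formed in right $\op A_{\Q'}$-modules. For $\op M=\Q=\Q'$ we write $\FQ=\Phi(\Q)=\OQ B\AQ$.
\end{defn}

An $\op M$-governed morphism $BA'\to BA$ is \emph{comultiplicative} if each of its maps $\op M(m)\otimes(BA')^{\odot m}\to BA$ is a map of counital coalgebras. Multiplicative morphisms between cobar constructions are defined by the formulas of section \ref{sec:hopf}, with $\op M$ in place of $\Q$.

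\begin{thm}[Bar and cobar duality]\label{thm:duality}
Let $\op M$ be a Hopf $(\Q,\Q')$-bimodule.
\begin{enumerate}
\item For an $\op A_{\Q'}$-algebra $A'$ and an $\AQ$-algebra $A$, the $\Phi(\op M)$-governed morphisms $A'\to A$ are in natural bijection with the comultiplicative $\op M$-governed morphisms $BA'\to BA$.
\item For an $\AQ$-coalgebra $C$ and an $\op A_{\Q'}$-coalgebra $C'$ in chain complexes, the $\Phi(\op M)$-governed morphisms $C\to C'$ are in natural bijection with the multiplicative $\op M$-governed morphisms $\widehat\Om C\to\widehat\Om C'$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:adjoint}, $\Phi(\op M)\circ_{\op A_{\Q'}}A'\cong\OQ(\op M\circ_{\Q'}BA')$, and (1) follows by adjunction.

Let $\op Z$ be any $(\AQ,\op A_{\Q'})$-bimodule. By adjunction in right $\op A_{\Q'}$-modules, a bimodule map $\Phi(\op M)\to\op Z$ is a comultiplicative $\op M$-governed morphism $B\op A_{\Q'}\to B\op Z$. Up to suspension, its components are module maps $\op A_{\Q'}^{\odot n}\to\op Z$. These are elements $x_{\vec n}\in\op Z(n)$, for $x\in\op M(m)$ and $0\neq\vec n\in\mathbf N^m$. They are subject to the identities that express, on cogenerators, equivariance and compatibility with the differentials and with the actions of $\Q$ and $\Q'$. This is a presentation of the bimodule $\Phi(\op M)$.

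Now take $\op Z=\CoHom_{C,C'}$. The elements $x_{\vec n}$ become maps
\[
s^{-1}C\longrightarrow(s^{-1}C')^{\otimes n_1}\otimes\dots\otimes(s^{-1}C')^{\otimes n_m},
\]
which extend uniquely to multiplicative maps $\widehat\Om C\otimes\op M(m)\to(\widehat\Om C')^{\otimes m}$. The same identities, read with their arrows reversed, state the axioms of an $\op M$-governed morphism on the generators $s^{-1}C$. By multiplicativity and continuity, this is equivalent to their holding on $\widehat\Om C$.
\end{proof}

\begin{cor}\label{cor:coring}
The bimodule $\FQ$ is a counital $\AQ$-co-ring, and
\[
\cat{DASH}_\Q\cong(\AQ,\FQ)\text{-}\cat{Alg},\qquad\cat{DCSH}_\Q\cong(\AQ,\FQ)\text{-}\cat{Coalg}.
\]
\end{cor}

\begin{proof}
By the last assertion of Theorem \ref{thm:adjoint}, the comonad $\OQ B$ is $\FQ\circ_{\AQ}-$, and its structure maps are induced by their values at $\AQ$. These values are a coassociative coproduct $\psi:\FQ\to\FQ\circ_{\AQ}\FQ$ and a counit $\ve:\FQ\to\AQ$.

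Theorem \ref{thm:duality}, with $\op M=\Q$, identifies the morphism sets. Let $f_k\in\FQ(k)$ be the components of the unit $B\AQ\to B\FQ$. Naturality of the unit and the triangle identity give
\[
\psi(f_k)=\sum_{k_1+\dots+k_\ell=k}\pm f_\ell\otimes(f_{k_1}\otimes\dots\otimes f_{k_\ell}),\qquad \ve(f_1)=1,\qquad\ve(f_k)=0\quad(k>1).
\]
These are the formulas for the components of composites and identities, for bar and for cobar constructions alike.
\end{proof}

\begin{rmk}
If $\Q=\op U\oplus\op J$, then $\AQ=\op A$ and $\OQ=\Om$, and $\FQ=\Om B\op A$ is the Alexander-Whitney co-ring. Our conventions differ from those of \cite{HPS} in two ways. We always place algebras in level $0$, and our parameters $\op M$ are counital. For a noncounital level comonoid $\op X$, the bimodule $\Phi(\op X)$ of \cite{HPS} is $\Om H$ with $\ol H=\op X\circ\ol{B\op A}$, to which Theorem \ref{thm:adjoint} applies equally.
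\end{rmk}

\section{The higher Alexander-Whitney co-rings}\label{sec:aw}

In this section we compare $\OQ$ with $\Om$ and deduce parts (2) and (4) of the main theorem. We call an operad \emph{$\Sigma$-projective} if, for all $r$, its $r$th level is a nonnegatively graded complex of projective $R[\Sigma_r]$-modules.

\subsection{Comparison of cobar constructions}

\begin{thm}\label{thm:compare}
Let $H$ be a conilpotent $\Q$-Hopf algebra. Suppose that
\begin{enumerate}
\item[(a)] $\ol H(0)=0$, or
\item[(b)] $\Q$ is $\Sigma$-projective, or $R$ contains the rationals.
\end{enumerate}
Then $\Om H\to\Om B\OQ H$ and $c_H:\Om H\to\OQ H$ are levelwise equivalences.
\end{thm}

\begin{proof}
Put $Y=B\OQ H$. By Lemma \ref{lem:classical}(1), it is enough to treat $\Om H\to\Om Y$.

Write $\Qb=\op J\oplus\Q^\circ$ and $\op D=\op J\oplus\op D^\circ$, where the ideal $\Q^\circ$ consists of $\ker\ve$ in level $1$ and of all higher levels. The coproduct $\op G$ is the direct sum over rooted trees whose vertices are decorated alternately by $\Q^\circ$ and $\op D^\circ$. Let $\op K$ be the span of the trees with root in $\op D^\circ$. Let $\op K'$ be the span of the others, including the trivial tree. Both are right $\Qb$-submodules, and $\op K=\op D^\circ\circ\op K'$. By \eqref{eq:D}, $\op K$ is contractible as a right $\Qb$-module.

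Cutting at the root gives $\op G=\Qb\circ(\op J\oplus\op K)$. Put $\Q[r](S)=\Q(\underline r\sqcup S)$. Sorting by the number of branches in $\op K$, we obtain a decomposition of right $\Qb$-modules
\begin{equation}\label{eq:split}
\op G=\Qb\oplus\bigoplus_{r\geq1}\op G_r,\qquad\op G_r=\big(\Q[r]\odot\op K^{\odot r}\big)_{\Sigma_r}.
\end{equation}
Consequently
\[
\ol Y=\ol H\oplus\bigoplus_{r\geq1}(U_r\odot K^{\odot r})_{\Sigma_r},
\]
where $U_r=\Q[r]\circ_{\Qb}\ol H$, and where $K=\op K\circ_{\Qb}\ol H$ is contractible.

\emph{Case} (a). Here $K(0)=0$. The summands of $(U_r\odot K^{\odot r})(S)$ are indexed by decompositions $S=S_0\sqcup\dots\sqcup S_r$ with $S_1,\dots,S_r$ nonempty, and $\Sigma_r$ permutes these freely. The coinvariants are thus a sum of tensor products, each with a contractible factor. So $H\to Y$ is a levelwise equivalence, and Lemma \ref{lem:classical}(2) applies.

\emph{Case} (b). Let $L_r\to R$ be a free resolution over $R[\Sigma_r]$. Under either hypothesis, the counit $\Q(r)\to R$ lifts to an equivariant chain map $\lambda:\Q(r)\to L_r$. Let $\rho:\Q[r](S)\to\Q(r)$ insert the generator of $\Q(0)$ into the inputs in $S$. Then $\rho(q\circ_ip)=\ve(p)\rho(q)$ for $i\in S$. Hence
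\[
\Q[r]\longrightarrow L_r\otimes\Q[r],\qquad q\longmapsto\sum\lambda\rho(q')\otimes q'',
\]
is a $\Sigma_r$-equivariant map of right $\Qb$-modules and a section of the projection. It makes $\op G_r$ a retract of $L_r\otimes_{\Sigma_r}(\Q[r]\odot\op K^{\odot r})$. This right module is contractible, by Lemma \ref{lem:contr}(2) applied to the degree in $L_r$.

We therefore have a right $\Qb$-linear map $h:\op G\to\op G$, zero on $\Qb$, with $dh+hd=1-\pi$, where $\pi$ is the projection onto $\Qb$. It induces a homotopy on $\ol Y$. We extend this to $\Om Y$ by the formula $\sum\pi^{\odot i}\odot h\odot1^{\odot j}$, and still call it $h$. Let $\delta$ be the part of the cobar differential given by $\Db$. On $\Om Y/\Om H$ we have
\[
dh+hd=1+(\delta h+h\delta).
\]
The map $\Om H\to\Om Y$ is split injective on graded modules. By Lemma \ref{lem:contr}(1), it remains to prove that $\delta h+h\delta$ is locally nilpotent.

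Say that $z\in\ol H^{\odot k}$ has \emph{order at most $w$} if $\Db^{[r_1]}\odot\dots\odot\Db^{[r_k]}$ kills it whenever $\sum r_i>w$. Every $z$ has finite order. The order is not raised by permuting factors or by applying $\Db$ to a factor. If $z\neq0$, its order is at least $k$. Let $F_w\subset\Om Y$ be spanned by the elements
\[
(s^{-1}g_1\odot\dots\odot s^{-1}g_\ell)(z),\qquad g_i\in\op G,\quad z\text{ of order at most }w.
\]
The $F_w$ exhaust $\Om Y$, and $F_w$ lies in lengths $\leq w$. The map $h$ preserves $F_w$, since it only changes the $g_i$. So does $\delta$. Indeed,
\[
\Delta g(x_1,\dots,x_m)=g(\Delta x_1,\dots,\Delta x_m)\quad\text{in }Y\boxtimes Y.
\]
By the definition of $\boxtimes$, the right side is a sum, depending only on $g$, of terms obtained by applying $\Db$ to some of the $x_i$, permuting, and applying operations of $\op G$. Since $\delta h+h\delta$ raises length by one, its $w$th power vanishes on $F_w$.
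\end{proof}

\begin{cor}\label{cor:resolution}
The maps $\FQ\to\AQ$ and $\Om\Q(s\op J)\to\AQ$ are levelwise equivalences. If a map $\Q'\to\Q$ of unitary Hopf operads is a levelwise equivalence, so is $\op A_{\Q'}\to\AQ$.
\end{cor}

\begin{proof}
The composite $\Om B\AQ\to\FQ\to\AQ$ is the classical counit. So the first claim follows from case (a) for $H=B\AQ$ and from Lemma \ref{lem:classical}(1). The second is case (a) for $H=\Q(s\op J)$, by \eqref{eq:free}. The third follows from the second by Lemma \ref{lem:classical}(2).
\end{proof}

\begin{prop}\label{prop:ainfty}
The map $\AQ^\infty\to\AQ$ is a levelwise equivalence.
\end{prop}

\begin{proof}
Let $\op D_\infty$ be generated by $D$, subject only to associativity of $\mu$ and to the boundary of that relation. Its algebras are the complexes with an associative product of degree $0$ that need not be a chain map. Section \ref{sec:adjoint} applies to $\op D_\infty$ and $\AQ^\infty$ in place of $\op D$ and $\AQ$. The only change is in the last paragraph of the proof of Proposition \ref{prop:rigid}. There the differential of $Y$ is now an arbitrary square-zero coderivation of the reduced tensor coalgebra, that is, an $A_\infty$-structure.

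For $\Q=\op U\oplus\op J$, formula \eqref{eq:free} gives
\[
\op D_\infty\circ s\op J\cong\ol{B\op A_\infty},\qquad\op D\circ s\op J\cong\ol{B\op A}.
\]
In each level, $\op A_\infty\to\op A$ is a quasi-isomorphism of bounded complexes of free modules over the symmetric group. The same is then true of $B\op A_\infty\to B\op A$. Hence $\op D_\infty(k)$ is equivariantly contractible for $k\geq2$.

This is all that the proof of case (a) uses about $\op D$. So $\Om\Q(s\op J)$ maps by levelwise equivalences to both $\Om B\AQ^\infty$ and $\Om B\AQ$, compatibly. Lemma \ref{lem:classical}(1) finishes the proof.
\end{proof}

This completes the proof of part (2).

\subsection{Equivalence of homotopy theories}

Here all (co)algebras are in chain complexes, with weak equivalences as in the introduction.

\begin{cor}\label{cor:equiv}
Suppose that $\Q$ is $\Sigma$-projective or that $R$ contains the rationals. Then $\OQ$ and $B$ preserve weak equivalences, and the unit and counit of their adjunction are weak equivalences. They therefore induce inverse equivalences between the localizations, ordinary or $\infty$-categorical.
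\end{cor}

\begin{proof}
Theorem \ref{thm:compare} gives the assertions about $\OQ$ and the unit. Lemma \ref{lem:classical}(1) gives the assertion about $B$. For the counit, use the factorization $\Om BA\to\OQ BA\to A$.
\end{proof}

If all isotropy groups of $O$ have invertible orders, then $C_*O$ is $\Sigma$-projective. The next proposition therefore completes the proof of part (4).

\begin{prop}
Let $\Q=C_*O$, and suppose that some isotropy group of $O$ has order not invertible in $R$. Then there is a conilpotent $\Q$-Hopf algebra $H$ such that $c_H$ is not a quasi-isomorphism.
\end{prop}

\begin{proof}
There are a prime $p$, a residue field $\Bbbk$ of $R$ of characteristic $p$, and a permutation of order $p$ fixing a vertex of some $O(r)$. Insert the point of $O(0)$ into all inputs outside one nontrivial orbit. This gives a vertex $o\in O(p)$ fixed by a $p$-cycle.

Let $H$ be the free $\Q$-algebra on $\Bbbk$, placed in degree $0$ and primitive. Then $\ol{B\OQ H}$ is the free $\op G$-algebra on $\Bbbk$. Consider the trees with a root in $\Q(p)$ carrying $p$ binary vertices from $\op D$, and with no other vertices. They span a direct summand
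\[
\Q(p)\otimes_{\Sigma_p}(D\otimes\Bbbk)^{\otimes p}
\]
of the complement of $\ol H$. In it,
\[
d(o\otimes\mu^{\otimes p})=p\cdot o\otimes\beta\otimes\mu^{\otimes(p-1)}=0.
\]
The counit of $\Q(p)$ sends this cycle to a nonzero element of top degree in $((D\otimes\Bbbk)^{\otimes p})_{\Sigma_p}$, so it is not a boundary. Thus $H\to B\OQ H$ is not a quasi-isomorphism.

This map factors as $H\to B\Om H\xrightarrow{Bc_H}B\OQ H$, and all the reduced parts are complexes over $\Bbbk$. Over a field, the first arrow is a quasi-isomorphism and $B$ preserves quasi-isomorphisms \cite[\S\S2.2--2.3]{LV}. Hence $c_H$ is not one.
\end{proof}

\section{Additivity}\label{sec:additivity}

Corollary \ref{cor:resolution} computes the complexes $\AQ(k)$ up to homotopy. In this section we determine the operad structure and prove part (3).

\subsection{Quasi-torsors}

Over a field of characteristic zero, the following lemma is due to Campos and Willwacher \cite{CW}. We adapt their argument to an arbitrary ring.

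\begin{lem}\label{lem:torsor}
Let $\op L$ be an $(\op R,\op S)$-bimodule, where $\op R$, $\op S$ and $\op L$ vanish in level $0$. Let $u\in\op L(1)$ be a cycle of degree $0$. Suppose that
\[
l:\op R\to\op L,\quad x\mapsto x(u,\dots,u),\qquad\text{and}\qquad r:\op S\to\op L,\quad y\mapsto u\circ_1y,
\]
are levelwise equivalences. Then the operads $\op R$ and $\op S$ are quasi-isomorphic.
\end{lem}

\begin{proof}
First take the level tensor product of all three objects with the Barratt-Eccles operad $\op E$, whose $k$th level is a free resolution of $R$ over $R[\Sigma_k]$. This does not change the operads up to quasi-isomorphism. By Lemma \ref{lem:contr}(2), applied to the degree in $\op E$, the cone of $r$ is now equivariantly contractible.

Next let $\op L'$ be the total complex of the simplicial bar construction $B_\bullet(\op L,\op S,\op S)$. The shuffle map makes it an $(\op R,\op S)$-bimodule. The augmentation $\op L'\to\op L$ is a quasi-isomorphism of bimodules, and it sends $u'=u\otimes1$ to $u$. So the map $l'$ defined by $u'$ is a quasi-isomorphism. The map $r'$ is the composite
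\[
\op S\longrightarrow B(\op S,\op S,\op S)\longrightarrow B(\op L,\op S,\op S).
\]
The first arrow is a homotopy equivalence of right modules, by the extra degeneracy. So is the second, by Lemma \ref{lem:contr}(2) applied to the simplicial degree of its cone.

For right $\op S$-modules $X$ and $X'$, put $[X,X'](k)=\Hom_{\op S}(X^{\odot k},X')$ and $\End X=[X,X]$. Let $X\to X'$ be a homotopy equivalence that is split injective on graded modules. In
\[
\End X\longrightarrow[X,X']\longleftarrow\End X'
\]
both arrows are quasi-isomorphisms and the second is surjective. The pullback is an operad, and it maps quasi-isomorphically to $\End X$ and to $\End X'$. Applying this to the two ends of the mapping cylinder of $r'$, we see that $\End\op L'$ is quasi-isomorphic to $\End\op S=\op S$.

Finally, the left action is a map of operads $\op R\to\End\op L'$. Its composite with the quasi-isomorphism $\End\op L'\to[\op S,\op L']=\op L'$ is $l'$, so it too is a quasi-isomorphism.
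\end{proof}

\subsection{Operads of orthogonal monoids}

An \emph{orthogonal monoid} is a monoid $M$ with a symmetric relation $\perp$ such that $a\perp b$ implies $cau\perp cbv$ for all $c,u,v\in M$. For a finite set $S$ and $a\in M^S$, let $\Gamma_a$ be the graph on $S$ in which distinct $i$ and $j$ are joined unless $a_i\perp a_j$. Put
\begin{align*}
P_M(S)&=\{(a,\omega)\mid a\in M^S,\ \omega\text{ an acyclic orientation of }\Gamma_a\},\\
O_M(S)&=\{a\in M^S\mid\Gamma_a\text{ has no edges}\}\subset P_M(S).
\end{align*}
To form $(a,\omega)\circ_i(b,\omega')$, replace $a_i$ by the family $(a_ib_j)_j$. Each edge of the new graph comes from an edge of $\Gamma_a$ or of $\Gamma_b$, and inherits its orientation. Then $P_M$ is a unitary operad with suboperad $O_M$. These are one-object cases of the operads of \cite{BSW,BPSW}, where $P_M$ is identified with the strict Boardman-Vogt tensor product of $\Ass$ and $O_M$.

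A linear order on $S$ orients $\Gamma_{(1,\dots,1)}$, and this defines a map $\Ass\to P_M$. The resulting product $pp'$ juxtaposes $p$ and $p'$ and directs all new edges from $p$ to $p'$. For $o\in O_M(m)$ we have the interchange law
\begin{equation}\label{eq:interchange}
o(p_1p_1',\dots,p_mp_m')=o(p_1,\dots,p_m)\,o(p_1',\dots,p_m'),
\end{equation}
because no edge joins different inputs of $o$. We apply these constructions degreewise to simplicial orthogonal monoids.

\begin{lem}\label{lem:resolve}
Every unitary simplicial operad $O$ receives a weak equivalence $O_M\to O$, for a simplicial orthogonal monoid $M$ in which $\perp$ is irreflexive.
\end{lem}

\begin{proof}
Consider the free unitary operad of sets on a sequence of sets $X(k)$, $k\geq1$. An operation is a planar tree with vertices labelled by $X$, in which some leaves are numbered and the others carry the constant. Every vertex must lie below a numbered leaf.

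Let $M$ be the free monoid on the pairs $(x,i)$ with $x\in X(k)$ and $i\in\underline k$. Call two words orthogonal if they begin with $w(x,i)$ and $w(x,j)$, where $i\neq j$. The path from the root to a numbered leaf is a word in $M$. These words determine the tree, and a family of words occurs exactly when it is pairwise orthogonal. So the free operad is $O_M$.

The operad $O_M$ determines $M=O_M(1)$, and it determines $\perp$ as the image of $O_M(2)\to O_M(1)^2$. Maps between such operads therefore come from maps of orthogonal monoids. Now take the diagonal of the comonadic free resolution of $O$. It maps to $O$ by a weak equivalence, by the extra degeneracy.
\end{proof}

Let $M$ be discrete and $g=(a,\omega)\in P_M(S)$. Call $I\subset S$ \emph{initial} if $j\in I$ and $i\to j$ imply $i\in I$. Factorizations $g=p_1\cdots p_r$ correspond bijectively to chains $\emptyset=I_0\subset\dots\subset I_r=S$ of initial sets. Let $N_g$ be the nerve of the poset of initial sets. Let $\partial N_g$ consist of the chains that omit $\emptyset$ or omit $S$.

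\begin{lem}\label{lem:poset}
If $g\in O_M(S)$, then $(N_g,\partial N_g)$ is the cube $(\Delta^1)^S$ with its boundary. Otherwise, $\partial N_g\to N_g$ is inner anodyne.
\end{lem}

\begin{proof}
In the first case every subset is initial. In the second, let $L$ be the nerve of the poset of proper nonempty initial sets. Then
\[
N_g=\Delta^0\star L\star\Delta^0,\qquad\partial N_g=(\Delta^0\star L)\cup(L\star\Delta^0).
\]
The set $v$ of vertices with no incoming edge is proper, nonempty and initial, and it meets every nonempty initial set. The inclusions $I\supset I\cap v\subset v$ contract $L$. So $\{v\}\to L$ is anodyne.

Attach the triangle $\emptyset\subset v\subset S$ to $\partial N_g$ along its inner horn. The remaining inclusion is the pushout-join of $\{v\}\to L$ with $\emptyset\to\Delta^0$ on both sides. This operation sends the inclusion of $\Lambda^n_i$ to that of the inner horn $\Lambda^{n+2}_{i+1}$, for $0\leq i\leq n$. It therefore sends anodyne maps to inner anodyne maps.
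\end{proof}

\subsection{The multilinear nerve}

\begin{thm}\label{thm:strict}
For any simplicial orthogonal monoid $M$, the operads $\op A_{C_*O_M}$ and $C_*\ol{P_M}$ are quasi-isomorphic.
\end{thm}

\begin{proof}
Write $O=O_M$, $P=P_M$, $\Q=C_*O$ and $\op S=C_*\ol P$.

\emph{Step 1: a $\Q$-Hopf algebra in right $\op S$-modules.} For a finite set $S$, consider the bisimplicial set whose $(r,t)$-simplices are the sequences
\[
[p_1|\cdots|p_r],\qquad p_j\in P(S_j)_t,
\]
where $S_1,\dots,S_r$ are disjoint, possibly empty, subsets of $S$. The operators in the direction $r$ are those of the nerve of a monoid. The \emph{support} of the simplex is $\bigcup S_j$. Let $N(S)$ be the diagonal simplicial set, and let $\partial N(S)$ consist of the simplices whose support is not $S$. Put
\[
H(S)=C_*\big(N(S),\partial N(S)\big),
\]
so that $H(\emptyset)=R$.

By \eqref{eq:interchange}, applying $O$ entry by entry gives simplicial maps
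\[
O(m)\times N(T_1)\times\dots\times N(T_m)\longrightarrow N(T_1\sqcup\dots\sqcup T_m).
\]
For $i\in S$ and $T\neq\emptyset$ there is also a simplicial map
\[
\circ_i:N(S)\times P(T)\longrightarrow N\big((S\setminus i)\sqcup T\big).
\]
It substitutes into the input $i$ if $i$ is in the support, and otherwise ignores $P(T)$. All these maps respect the subsets $\partial N$. With the shuffle map, they make $H$ a $(\Q,\op S)$-bimodule.

The Alexander-Whitney diagonal cuts a simplex into two faces whose supports partition its own. So it induces a counital, coassociative chain map $\Delta:H\to H\odot H$. Since the shuffle map is comultiplicative, $\Q$ acts by coalgebra maps, and
\[
\Delta(x\circ_ip)=\sum(x'\circ_ip')\otimes(x''\circ_ip''),
\]
where primes denote the full coproducts. In each term, $i$ lies in the support of exactly one of $x'$ and $x''$. On the other one, $C_*P(T)$ acts through its counit. Hence $\Delta$ is right $\op S$-linear.

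Let $z\in H(1)$ be the $1$-simplex $[1]$ given by the operad unit. It is a primitive cycle. Let $\op L=\OQ H$, an $(\AQ,\op S)$-bimodule, and let $u=c_H(s^{-1}z)$. We check the hypotheses of Lemma \ref{lem:torsor}. The quasi-isomorphisms $\zeta$ and $\kappa$ below are maps of bounded-below complexes of free modules, hence levelwise equivalences.

\emph{Step 2: the map $l$.} Let $\zeta:\Q(s\op J)\to H$ send the generator to $z$, so that $l=\OQ\zeta$. In level $k$, the map $\zeta$ is a shuffle map followed by the map induced by
\[
O(k)_+\wedge\big((\Delta^1)^k/\partial\big)\longrightarrow N(\underline k)/\partial N(\underline k).
\]
This is the diagonal of a bisimplicial map. Fix $t$, and sort the simplices of full support according to the product $g=p_1\cdots p_r$. The map becomes the inclusion
\[
\bigvee_{g\in O(k)_t}N_g/\partial N_g\longrightarrow\bigvee_{g\in P(k)_t}N_g/\partial N_g,
\]
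which is a weak equivalence by Lemma \ref{lem:poset}. So $\zeta$ is a quasi-isomorphism. By Lemma \ref{lem:classical}(2) and Theorem \ref{thm:compare}(a), $l$ is a levelwise equivalence.

\emph{Step 3: the map $r$.} The map $\Ass\to P$ makes $\op S$ an associative algebra in symmetric sequences. For each ordered partition of $S$ into nonempty sets $S_1,\dots,S_\ell$, there is a characteristic map
\[
\Delta^\ell\times P(S_1)\times\dots\times P(S_\ell)\longrightarrow N(S).
\]
Define $\kappa:B\op S\to H$ by sending a word $[x_1|\cdots|x_\ell]$ to the image of the shuffle product of the top simplex of $\Delta^\ell$ with $x_1,\dots,x_\ell$. The outer faces of $\Delta^\ell$ land in $\partial N(S)$, and the inner faces give the bar differential. So $\kappa$ is a chain map.

On the face $[0,\dots,i]$ the characteristic map depends only on the first $i$ factors $P(S_j)$. On the face $[i,\dots,\ell]$ it depends only on the others. As the shuffle map is comultiplicative, it follows that $\kappa$ is a coalgebra map.

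Filter $B\op S$ by length, and $N(S)/\partial N(S)$ by the number of nonempty sets $S_j$. The $\ell$th quotient of the latter is
\[
\bigvee_{S_1,\dots,S_\ell}(\Delta^\ell/\partial\Delta^\ell)\wedge\big(P(S_1)\times\dots\times P(S_\ell)\big)_+,
\]
and on the quotients $\kappa$ is the shuffle map. So $\kappa$ is a quasi-isomorphism. Since $\kappa[x]=z\circ_1x$, the map $r$ is the composite
\[
\op S\longrightarrow\Om B\op S\xrightarrow{\Om\kappa}\Om H\xrightarrow{c_H}\op L.
\]
Each arrow is a levelwise equivalence, by Lemma \ref{lem:classical} and Theorem \ref{thm:compare}(a).
\end{proof}

\subsection{The derived tensor product}

It remains to identify $P_M$. The tensor product of $\infty$-operads is characterized by the fact that $(E_1\otimes O)$-algebras are $O$-algebras in $E_1$-algebras \cite[\S\S2.2.5, 3.2.4]{HA}. By \eqref{eq:interchange}, there is a map of $\infty$-operads $E_1\otimes O_M\to P_M$.

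\begin{prop}\label{prop:derived}
If $\perp$ is irreflexive, then $E_1\otimes O_M\to P_M$ is an equivalence.
\end{prop}

\begin{proof}
Write $O=O_M$, $P=P_M$ and $T=E_1\otimes O$. All three have one colour. The free $T$-algebra in spaces on a finite set $X$ is $\coprod_kT(k)\times_{h\Sigma_k}X^k$ \cite[\S3.1.3]{HA}. Its summand in which each element of $X$ occurs once is the space of operations with inputs $X$. The same holds for $P$. It thus suffices to prove that the free $P$-algebra $G$ on $X$ is also the free $T$-algebra on $X$.

The symmetric groups act freely on $P$, hence on $O$. Indeed, a nontrivial cycle of a permutation fixing $(a,\omega)$ would consist of vertices with equal labels. By irreflexivity they would be pairwise adjacent, and so linearly ordered by $\omega$ in an invariant way, which is impossible. So free $P$-algebras and free $O$-algebras are computed by the strict formulas.

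We regard $E_1$-algebras in spaces as Segal spaces $G'_\bullet$ with $G'_0\simeq*$ \cite[\S4.1.2]{HA}. Then $T$-algebras form a full subcategory of the $O$-algebras in simplicial spaces, and $G$ corresponds to its nerve $NG$. Let $O\langle-\rangle$ denote the free $O$-algebra functor. Let $Z\subset NG$ consist of the simplices $[g_1|\cdots|g_r]$ whose product lies in $O\langle X\rangle\subset G$. Then $Z_r=O\langle X\times\underline r\rangle$, and the square
\[
\begin{array}{ccc}
O\langle X\times\partial\Delta^1\rangle&\longrightarrow&O\langle X\times\Delta^1\rangle\\
\downarrow&&\downarrow\\
O\langle\emptyset\rangle&\longrightarrow&Z
\end{array}
\]
is a homotopy pushout of $O$-algebras. To see this, note that in each degree $r$ the top arrow freely adjoins the set $X\times\underline r$. For every $T$-algebra $G'$ we get
\[
\Map_O(Z,G')\simeq(G_1')^X.
\]

Now fix a simplicial degree $t$ of $M$. As the symmetric groups act freely, factorizations of an element of $G_t$ correspond to chains of initial sets of a representative $g\in P(k)_t$. Thus $NG_t$ is built from $Z_{\bullet,t}$ by attaching, in order of increasing $k$, one copy of $N_g$ along $\partial N_g$ for each element outside $O\langle X\rangle_t$. By Lemma \ref{lem:poset}, $Z\to NG$ is inner anodyne for each $t$.

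This property is preserved by $O\langle-\rangle$, which for each $t$ is a coproduct of cartesian powers. Maps with this property induce equivalences on mapping spaces into Segal spaces, by \cite[\S3]{JT} and passage to the homotopy colimit over $t$. The space $\Map_O(-,G')$ is the totalization of the spaces of maps into $G'$ from the iterates of $O\langle-\rangle$. Hence
\[
\Map_O(NG,G')\simeq\Map_O(Z,G')\simeq(G_1')^X,
\]
as required.
\end{proof}

Lemma \ref{lem:resolve}, Corollary \ref{cor:resolution}, Theorem \ref{thm:strict} and Proposition \ref{prop:derived} together prove the first assertion of part (3). For the second we give a direct argument, independent of $\infty$-operads. It is a simplicial version of the theorem of Brun, Fiedorowicz and Vogt \cite{BFV} on the tensor product of $\Ass$ with the little cubes.

\begin{prop}\label{prop:cubes}
If $O$ is an $E_n$-operad, then $\op A_{C_*O}$ is an $E_{n+1}$-operad.
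\end{prop}

\begin{proof}
By Corollary \ref{cor:resolution}, it is enough to treat one $O$ for each $n$. For $n=\infty$, take the trivial monoid with $1\perp1$. Then $O_M=P_M$ is the terminal operad, and Theorem \ref{thm:strict} applies.

For finite $n$, let $\mathcal C_n$ be the operad of little cubes with pairwise disjoint closed images. Shrinking cubes shows that it is equivalent to the usual one. Let $M=\Sing\mathcal C_n(1)$, and declare two simplices orthogonal if their cubes are disjoint for every value of the parameter. Then $O_M=\Sing\mathcal C_n$. Let $M'$ be defined in the same way for little intervals. Consider the bisimplicial operad
\[
V(k)_{t,t'}=\{(a,b)\in M_t^k\times(M'_{t'})^k\mid a_i\perp a_j\text{ or }b_i\perp b_j\text{ for all }i\neq j\}.
\]
Cover $\mathcal C_{n+1}(k)$ by the open sets obtained by requiring, for each pair of cubes, disjointness of a specified one of their two projections, to $I^n$ or to $I$. The diagonal of $V(k)$ consists of the singular simplices that are small for this cover. So its inclusion into $\Sing\mathcal C_{n+1}(k)$ is a homology isomorphism.

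For fixed $a$, the possible $b$ form the singular complex of a space of families of intervals. The components of this space are convex, and they correspond bijectively to the acyclic orientations of $\Gamma_a$. Recording the orientation is thus a map of operads $V\to P_M$ that is a weak equivalence for each $t$, hence on diagonals. So $C_*\ol{P_M}$ is an $E_{n+1}$-operad, and Theorem \ref{thm:strict} applies.
\end{proof}

\section{Braces and surjections}\label{sec:applications}

We end by comparing $\AQ$ with the smaller operads used in practice. Let $\op E_n$ and $\op X_n$ be the $n$th filtration stages of the Barratt-Eccles operad and of the surjection operad \cite{Berger,BF,MS}. The first is the chain operad of a simplicial $E_n$-operad with free symmetric group actions, and $\op E_1=\Ass$. The second, taken in positive levels, is a $\Sigma$-projective $E_n$-operad, and $\op X_2$ is the brace operad. In level $2$, both are free over $R[\Sigma_2]$ on operations $\smile_0,\dots,\smile_{n-1}$.

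A map $\op A_{\op E_n}\to\op X_{n+1}$ of operads under $\op A$ is a system of universal formulas for an $\op E_n$-Hopf structure on the bar construction of $\op X_{n+1}$-algebras. We call it \emph{normalized} if, for $0\leq i<n$, it sends the component $(\smile_i)_{(1,1)}$ to $\smile_{i+1}$, up to sign and the order of the inputs. The product of Gerstenhaber and Voronov \cite{GV} gives such a map for $n=1$ over any ring. For all $n$, Fresse's structures give maps of this kind \cite{Fhopf,Young}. In characteristic $2$, their normalization can be read from the closed formulas of \cite{Fnote}.

\begin{cor}\label{cor:fresse}
For $1\leq n<\infty$, every normalized map $\op A_{\op E_n}\to\op X_{n+1}$ is a quasi-isomorphism. The corresponding functor $B$ is an equivalence from the homotopy category of $\op X_{n+1}$-algebras to that of conilpotent $\op E_n$-Hopf algebras. For every $\op X_{n+1}$-algebra $A$, the classical counit factors into quasi-isomorphisms
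\[
\Om BA\longrightarrow\Om_{\op E_n}BA\longrightarrow A,
\]
of which the second is a map of algebras over the $E_{n+1}$-operad $\op A_{\op E_n}$.
\end{cor}

\begin{proof}
Put $\Q=\op E_n$. By \eqref{eq:free}, $\AQ(2)$ is, up to suspension, the quotient of the graded module $\Q(2)\oplus\op D(2)$ by the concatenations. It is thus free over $R[\Sigma_2]$ on the product and the $(\smile_i)_{(1,1)}$. So a normalized map is an isomorphism in level $2$.

By Proposition \ref{prop:cubes}, the homology operads of source and target are both isomorphic to that of the little $(n+1)$-cubes. This operad is generated by level $2$ and is free of finite rank in each level \cite{Cohen}. The map is therefore surjective on homology, and hence bijective.

By the description in terms of trees, $\op G(k)$ is projective over $R[\Sigma_k]$ and lies in degrees $\geq1-k$. By \eqref{eq:free}, $s\AQ$ is a graded summand of $\op G\circ s\op J$. So $\AQ$ is $\Sigma$-projective. Restriction along a quasi-isomorphism of $\Sigma$-projective operads is an equivalence of homotopy categories \cite[\S12.5]{Fbook}. Now apply Theorem \ref{thm:compare} and Corollary \ref{cor:equiv}.
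\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:binf}]
The projection onto the brace operad is the composite
\[
B_\infty=\op A^\infty_{\Ass}\longrightarrow\op A_{\Ass}\longrightarrow\op X_2.
\]
The two arrows are quasi-isomorphisms, by Proposition \ref{prop:ainfty} and Corollary \ref{cor:fresse}. The middle term is an $E_2$-operad by Proposition \ref{prop:cubes}, so its homology is the Gerstenhaber operad \cite{Cohen}. Its coalgebras were described in section \ref{sec:hopf}.
\end{proof}

\end{document}
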